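\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\schur}[1]{\left\|#1\right\|_{\mathrm{Schur}}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\FSa}{\mathrm{B}}
\newcommand{\Fa}{\mathrm{A}}
\newcommand{\integers}{\mathbb{Z}}
\newcommand{\Gcal}{\mathcal{G}}

\begin{document}

\title{Idempotents with norms up to $4/3$ on locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be an arbitrary locally compact group, and let $\chi_S$ be a nonzero idempotent of $M_{cb}\Fa(\Gamma)$. We obtain two extensions of theorems of Saeki and of Mudge and Pham:
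\begin{enumerate}
\item If $\norm{\chi_S}_{cb}<\frac43$, then $S$ is the union of two left cosets, or of two right cosets, of an open subgroup. The bound is sharp, and the only further sets of norm $\frac43$ come from transitive actions on a hexagon.
\item We find all $S$ with $\norm{\chi_S}_{cb}\le\frac{13}{10}$. Exactly two norms appear in this range that do not appear for abelian groups, namely $\frac{1+2\sqrt2}{3}$ and $\frac{1+\sqrt3+\sqrt6}{4}$.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

\noindent The study of idempotents with small norms in the Fourier--Stieltjes algebra $\FSa(\Gamma)$ goes back to two papers of Saeki on idempotent measures, that is, on the case of an abelian group $\Gamma$. With the optimal constants, the result for these groups reads as follows.

\begin{theorem}[Saeki; Mudge and Pham]\label{abelian}
Suppose that $\Gamma$ is a locally compact abelian group and that $0\ne\chi_S\in\FSa(\Gamma)$.
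\begin{enumerate}
\item {\rm(\cite{saeki1})} If $\norm{\chi_S}<\frac{1+\sqrt2}{2}$, then $S$ is an open coset.
\item {\rm(\cite{saeki2,MP})} If $\norm{\chi_S}<\frac43$, then $S$ is the union of at most two cosets of an open subgroup.
\end{enumerate}
\end{theorem}

Saeki had (ii) with $\frac{1+\sqrt{17}}{4}$ in place of $\frac43$. He also gave sets of norm $\frac43$ for which its conclusion fails. In an abelian group, a union of two cosets of relative order $q\ge3$ has the same norm as $\set{0,1}\subseteq\integers_q$ (where $\integers_\infty=\integers$), and this norm is
\begin{equation}\label{list}
\nu_q=\frac{2}{q\sin(\pi/2q)}\ \ (q\text{ odd}),\qquad \nu_q=\frac{2}{q\tan(\pi/2q)}\ \ (q\text{ even}),\qquad \nu_\infty=\frac4\pi\,;
\end{equation}
see \cite{MP}. Here $\nu_3=\frac43$, and all the other values lie between $\nu_4=\frac{1+\sqrt2}{2}$ and $\nu_5=1.2944\ldots$.

For general $\Gamma$, the problem is usually posed in the algebra $M_{cb}\Fa(\Gamma)$ of completely bounded multipliers of the Fourier algebra. This algebra contains $\FSa(\Gamma)$, with $\norm{\cdot}_{cb}\le\norm{\cdot}$, and the two coincide isometrically when $\Gamma$ is amenable. So a structure theorem for $M_{cb}\Fa(\Gamma)$ covers $\FSa(\Gamma)$ too. The idempotents of norm one were identified by Ilie and Spronk \cite{IlieSpronk} for $\FSa(\Gamma)$, and by Forrest and Runde \cite{ForrestRunde} and Stan \cite{stan} for $M_{cb}\Fa(\Gamma)$. The last two papers show that no norm lies in $(1,2/\sqrt3)$, and this gap was later enlarged to the optimal one.

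\begin{theorem}[Mudge and Pham \cite{MP}]\label{general}
Suppose that $\Gamma$ is a locally compact group and that $0\neq\chi_S\in M_{cb}\Fa(\Gamma)$. If $\norm{\chi_S}_{cb}<\frac{1+\sqrt2}{2}$, then $S$ is an open coset.
\end{theorem}

Thus part (i) of Theorem \ref{abelian} holds for all groups. To our knowledge, part (ii) has been available only for abelian groups. The closest results concern arbitrary $0$--$1$ matrices. Levene \cite{levene} classified those of Schur multiplier norm at most $\frac25\sqrt{5+2\sqrt5}=1.231\ldots$. Beke, Goh, Hatami, Jaffe and Naylor \cite{BGHJN} proved that every idempotent Schur multiplier of norm $\gamma$ is a signed sum of $2^{O(\gamma^4)}$ contractive ones.

In Theorem \ref{main}, we extend Theorem \ref{abelian} (ii) to $M_{cb}\Fa(\Gamma)$ for every locally compact group $\Gamma$, with the same sharp constant $\frac43$. We also settle the endpoint. Call $S\subseteq\Gamma$ \emph{hexagonal} if
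\[
S=\set{g\in\Lambda\colon g\cdot0\in\set{-1,0,1}}t\,,
\]
where $t\in\Gamma$ and $\Lambda$ is an open subgroup acting continuously and transitively on $\integers_6$ by maps of the form $i\mapsto\pm i+k$. These sets have norm $\frac43$, and they are the only sets of norm at most $\frac43$ that are not unions of two cosets. It follows that there is a further gap just above $\frac43$ for abelian groups (Corollary \ref{gap}).

The list \eqref{list}, on the other hand, does not survive in general. In Theorem \ref{second}, we determine all idempotents of norm at most $\frac{13}{10}$, a range that contains every $\nu_q$ with $q\ge4$. Two new norms occur, and they come from the graph $K_{3,3}$ and from the cube. We do not determine which unions of two cosets have norms between $\frac{13}{10}$ and $\frac43$.

As in \cite{stan} and \cite{MP}, the proofs look for forbidden submatrices of a Schur multiplier. The language of bipartite graphs without twins is taken from \cite{levene}. Theorems \ref{abelian} and \ref{general} are not used.

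\section{Idempotents of $M_{cb}\Fa(\Gamma)$ with norm at most $\frac43$}

\noindent Fix a locally compact group $\Gamma$ and a nonzero idempotent $\chi_S\in M_{cb}\Fa(\Gamma)$. Since $\chi_S$ is continuous, $S$ is open and closed. By \cite{BozejkoFendler} and \cite[Corollary 6.3 (i)]{Spronk},
\[
\norm{\chi_S}_{cb}=\schur{\big(\chi_S(s^{-1}t)\big)_{s,t\in\Gamma}}\,,
\]
where $\schur{A}$ is the norm of entrywise multiplication by $A$ on operators between $\ell^2$-spaces.

We need four standard facts about this norm for a real matrix $A$. The trace norm is written $\norm{\cdot}_1$.

\smallskip
\noindent(S1) We have $\schur{A}\le c$ if and only if $A(i,j)=\ip{u_i}{v_j}$ for vectors in a real Hilbert space with $\norm{u_i}^2,\norm{v_j}^2\le c$ \cite[Theorem 5.1]{Pisier}. In particular, repeating rows or columns does not change the norm. The norm is the supremum of the norms of the finite submatrices, and the norm of a direct sum is the supremum of the norms of the summands.

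\smallskip
\noindent(S2) The norm of the $n\times n$ triangular matrix of ones tends to infinity with $n$ \cite{KP}.

\smallskip
\noindent(S3) Let $A$ be finite. Give its rows and columns positive weights, with totals $W$ and $W'$ respectively, and let $A_w$ be obtained by multiplying each row and each column by the square root of its weight. Then, by duality,
\[
\schur{A}\ge\norm{A_w}_1/\sqrt{WW'}\,.
\]

\noindent(S4) If $A$ is $m\times n$ and its symmetry group is transitive on rows and on columns, then $\schur{A}=\norm{A}_1/\sqrt{mn}$ (compare \cite{Mathias,DD}). Indeed, (S3) gives one inequality. The other follows from (S1) and the polar decomposition, because $\abs{A}$ and $\abs{A^*}$ have constant diagonals.

\smallskip
We identify a $0$--$1$ matrix with a bipartite graph, whose vertices are its rows and columns. Submatrices then correspond to induced subgraphs. We write $p\sim q$ for adjacency and $N(p)$ for the set of neighbours of $p$.

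For trees, (S3) is evaluated by a well-known decomposition; see \cite[Section 3]{levene2}. Let $\tau(b_1,\dots,b_m)$ be the trace norm of the matrix of a path whose consecutive edges carry the entries $\sqrt{b_1},\dots,\sqrt{b_m}$. A matrix with two singular values $\sigma_1,\sigma_2$ has trace norm $(\sigma_1^2+\sigma_2^2+2\sigma_1\sigma_2)^{1/2}$, so
\begin{equation}\label{tau}
\tau(a,b,c,d)=\Big(a+b+c+d+2\sqrt{ac+ad+bd}\Big)^{1/2}\,.
\end{equation}
Shorter paths are covered by setting the last variables equal to $0$.

\begin{lemma}\label{tree}
Let $A$ be the matrix of a rooted tree with $n_k$ vertices of depth $k$, for $0\le k\le h$, in which vertices of equal depth have equally many children. Give weight $\omega_k$ to the vertices of depth $k$. Put $n_{-1}=0$ and $b_k=\omega_{k-1}\omega_kn_k/n_{k-1}$ for $1\le k\le h$. Then
\[
\norm{A_w}_1=\sum_{k=0}^{h-1}(n_k-n_{k-1})\,\tau(b_{k+1},\dots,b_h)\,.
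\]
\end{lemma}
\begin{proof}
Let $E_k$ be the $\ell^2$-space of the vertices of depth $k$. Composition with the parent map is a multiple of an isometry $\iota_k\colon E_{k-1}\to E_k$, and the weighted adjacency operator is $\sum_k\sqrt{b_k}(\iota_k+\iota_k^*)$. Choose orthonormal bases of $E_0$ and of each $E_k\ominus\iota_kE_{k-1}$. A basis vector in $E_k$ and its successive images in $E_{k+1},\dots,E_h$ span a reducing subspace, on which the operator is that of the path with parameters $b_{k+1},\dots,b_h$. The whole space is the orthogonal sum of these subspaces.
\end{proof}

We now attach a graph to $S$. Consider the closed subgroups
\[
L:=\set{g\colon gS=S}\quad\text{and}\quad R:=\set{g\colon Sg=S}\,.
\]
Let $\Gcal(S)$ have rows $\Gamma/L$ and columns $\Gamma/R$, with $sL\sim tR$ if and only if $s^{-1}t\in S$. Its matrix is $(\chi_S(s^{-1}t))$ with repeated rows and columns removed. So its Schur norm is $\norm{\chi_S}_{cb}$, and distinct vertices have distinct neighbourhoods. The group $\Gamma$ acts on $\Gcal(S)$, transitively on rows and on columns. Each row has degree equal to the number of left cosets of $R$ in $S$, and each column has degree equal to the number of right cosets of $L$ in $S$. Replacing $S$ by $S^{-1}$ interchanges rows and columns.

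\begin{lemma}\label{antichain}
If $p$ and $p'$ are distinct rows, or distinct columns, then $N(p)\not\subseteq N(p')$.
\end{lemma}
\begin{proof}
Otherwise $N(p)\subsetneq N(gp)$, where $gp=p'$. Then the sets $N(g^kp)$ increase strictly with $k$. This gives triangular submatrices of every size, contrary to (S2).
\end{proof}

Three kinds of graph play a special role. The \emph{hexagon} is the $6$-cycle. The \emph{$n$-ladder} has rows $r_1,\dots,r_n$ and columns $c_1,\dots,c_n$, with $r_i\sim c_j$ if and only if $\abs{i-j}\le1$; the $3$-ladder is the forbidden matrix of \cite{MP}. The \emph{prism} has rows $r_i$ and columns $c_i$ for $i\in\integers_6$, with $r_i\sim c_j$ if and only if $i-j\in\set{-1,0,1}$. Equivalently, it consists of two hexagons with corresponding vertices joined. The singular values of the hexagon are $2,1,1$, and those of the prism are $3,2,2,1,0,0$. By (S4), both have Schur norm $\frac43$.

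In the next five lemmas, \emph{we assume that $\norm{\chi_S}_{cb}\le\frac43$}. We fix vectors as in (S1) for the vertices of $\Gcal(S)$, with squared norms at most $\frac43$. The first two lemmas are cases of equality.

\begin{lemma}\label{hexagon}
If $\Gcal(S)$ has an induced hexagon, then the component containing it is either that hexagon or a prism.
\end{lemma}
\begin{proof}
Let $r_i\sim c_j$ exactly when $i\ne j$, for $i,j\in\set{1,2,3}$, and let $u_i,v_j$ be the corresponding vectors. Put $U=\sum u_i$ and $V=\sum v_j$. As $\ip UV=6$,
\[
\tfrac13\norm{U-V}^2+\sum_i\norm{u_i+v_i-\tfrac13(U+V)}^2=\sum_i\big(\norm{u_i}^2+\norm{v_i}^2\big)-8\le0\,.
\]
So $U=V$ and $u_i+v_i=\frac23U$. It follows that $\ip{u_i}{u_j}=\ip{v_i}{v_j}=\delta_{ij}+\frac13$, and that the two triples span the same three-dimensional space $E$.

The inverse of this Gram matrix is $(\delta_{ij}-\frac16)$. Hence, if a row is adjacent to exactly $k$ of $c_1,c_2,c_3$, then the projection of its vector onto $E$ has squared norm $k-k^2/6$. This rules out $k=3$. If $k=2$, then the vector lies in $E$, so it is some $u_i$, and the row is $r_i$. The same holds for columns.

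Say that a row outside the hexagon has \emph{type $i$} if it is adjacent to $c_i$, and that a column outside the hexagon has type $i$ if it is adjacent to $r_i$. Their vectors have the forms
\[
\tfrac12U-u_i+u'\quad\text{and}\quad\tfrac12U-v_i+v'\,,
\]
respectively, where $u',v'\perp E$ and $\norm{u'}^2,\norm{v'}^2\le\frac43-\frac56=\frac12$. We draw two conclusions.

First, every neighbour outside the hexagon of a vertex with a type also has a type. For otherwise its vector would be orthogonal to $E$, and the corresponding entry would be at most $(\frac12\cdot\frac43)^{1/2}<1$.

Second, the entry given by a row and a column of the same type is $-\frac12+\ip{u'}{v'}$. Since it is nonnegative, it is $0$, and $u'=v'$.

Suppose that the component is larger than the hexagon. By symmetry, we may assume that some $c_i$ has degree greater than $2$. Then all columns do, so there are rows of each type. Such a row has degree at least $2$, so it is adjacent to a column with a type. Hence the rows $r_i$ have degree greater than $2$, and there are columns of each type. By the second conclusion, vertices of the same side and type have the same vector. So there is exactly one row $r_i'$ and one column $c_i'$ of type $i$, and $r_i'\not\sim c_i'$. All degrees therefore equal $3$. By the first conclusion, $r_i'\sim c_j'$ for $i\ne j$. These twelve vertices form a prism, which is the whole component.
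\end{proof}

\begin{lemma}\label{ladder}
If $\Gcal(S)$ has an induced $4$-ladder, then it has an induced hexagon.
\end{lemma}
\begin{proof}
Let $u_i,v_j$ be the vectors of the vertices $r_i,c_j$ of the ladder, and put
\[
x=u_1-2u_2+2u_3-u_4\,,\qquad y=v_1-2v_2+2v_3-v_4\,.
\]
Then $\ip xy=-6$ and $\norm{u_i-v_i}^2\le\frac23$, so that
\[
24=\norm{x-y}^2-\norm{x+y}^2\le\norm{x-y}^2\le\Big(6\sqrt{2/3}\Big)^2=24\,.
\]
Equality forces $x=-y$, $\norm y^2=6$ and $u_i-v_i=(-1)^iy/3$. Consequently,
\[
z:=u_1-u_3+u_4=\tfrac13(4v_1-2v_2-v_3+2v_4)\,.
\]
The first expression gives $\ip z{v_j}=\delta_{1j}$, and then the second gives $\norm z^2=\frac43$.

By Lemma \ref{antichain}, some row $r_0$ is adjacent to $c_1$ but not to $c_2$. Let $u$ be its vector, and put $\varepsilon_j=\ip u{v_j}\in\set{0,1}$. From $\frac13(4-\varepsilon_3+2\varepsilon_4)=\ip uz\le\frac43$ we get $\varepsilon_4=0$. From $1+2\varepsilon_3=\ip uy\le\sqrt8$ we then get $\varepsilon_3=0$. Thus $\ip uz=\frac43$, and so $u=z$.

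By symmetry, there is a column $c_5$ adjacent to $r_4$ and to none of $r_1,r_2,r_3$. Since $u=u_1-u_3+u_4$, we have $r_0\sim c_5$. Now $r_0,c_1,r_2,c_3,r_4,c_5$ is an induced hexagon.
\end{proof}

\begin{lemma}\label{domino}
If $\Gcal(S)$ has no induced hexagon, then it has no induced $3$-ladder.
\end{lemma}
\begin{proof}
Suppose that $r_2,r_3,r_4$ and $c_2,c_3,c_4$ form a $3$-ladder. Using Lemma \ref{antichain}, choose
\begin{align*}
r_1&\in N(c_2)\setminus N(c_3)\,,& c_1&\in N(r_2)\setminus N(r_3)\,,\\
r_5&\in N(c_4)\setminus N(c_3)\,,& c_5&\in N(r_4)\setminus N(r_3)\,.
\end{align*}
If $r_2\sim c_5$, then $r_2,r_3,r_4$ and $c_2,c_4,c_5$ would induce a hexagon. So $r_2\not\sim c_5$, and in the same way $r_5\not\sim c_2$, $r_4\not\sim c_1$ and $r_1\not\sim c_4$. By Lemma \ref{ladder}, it follows that $r_1\not\sim c_1$ and $r_5\not\sim c_5$. We have found the submatrix
\[
A=\begin{pmatrix}
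0&1&0&0&\alpha\\
1&1&1&0&0\\
0&1&1&1&0\\
0&0&1&1&1\\
\beta&0&0&1&0
\end{pmatrix},\qquad\alpha,\beta\in\set{0,1}\,.
\]
Give both the rows and the columns the weights $1,4,5,4,1$, of total $15$. For the orthonormal vectors
\[
\xi=\tfrac1{\sqrt{70}}(3,-4,2\sqrt5,-4,3)\quad\text{and}\quad\eta=\tfrac1{\sqrt{58}}(5,-2,0,2,-5)\,,
\]
we have
\[
\ip{A_w\xi}{\xi}=\frac{-188+9(\alpha+\beta)}{70}\,,\qquad\ip{A_w\eta}{\eta}=\frac{-48-25(\alpha+\beta)}{58}\,.
\]
Pairing $A_w$ with the orthogonal matrix $I-2\xi\xi^*-2\eta\eta^*$ yields
\[
\norm{A_w}_1\ge13+\frac{188}{35}+\frac{48}{29}+(\alpha+\beta)\Big(\frac{25}{29}-\frac9{35}\Big)>20\,.
\]
So $\schur A>\frac43$ by (S3), a contradiction.
\end{proof}

The next proof starts from the fact that, without $3$-ladders, overlapping neighbourhoods are nested. In one form or another this is familiar for so-called domino-free graphs; see \cite{AVJ}.

\begin{lemma}\label{square}
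If $\Gcal(S)$ has no induced hexagon, then it has no $4$-cycle.
\end{lemma}
\begin{proof}
Suppose that there is a $4$-cycle. By transitivity, every vertex lies on one.

Fix a vertex $p$, and consider the nonempty sets $N(p)\cap N(q)$ with $q\ne p$. They cover $N(p)$, and none of them equals $N(p)$, by Lemma \ref{antichain}. Any two are disjoint or nested, since otherwise we would obtain an induced $3$-ladder, contrary to Lemma \ref{domino}. By (S2), they contain no infinite chain. So the maximal ones partition $N(p)$ into at least two parts, which we call the \emph{blocks at $p$}. By construction,
\begin{equation}\label{blocks}
\parbox{0.8\textwidth}{two distinct neighbours of $p$ lie in the same block at $p$ if and only if they have a common neighbour other than $p$.}
\end{equation}
Call a block \emph{large} if it has more than one element. There is a large block at every vertex.

We \emph{claim} that there are adjacent vertices $p,p'$ such that some large block at $p$ misses $p'$ and some large block at $p'$ misses $p$. If some edge lies on no $4$-cycle, then its ends have this property. Otherwise all blocks are large, and the ends of any edge will do.

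Say that $p$ is a row. Take distinct $x,y$ in a block at $p$ that misses $p'$, and let $q\ne p$ be a common neighbour of $x$ and $y$. Then $p$ and $q$ share a block at $x$; choose $s\in N(x)$ outside it. Likewise, choose $t\in N(y)$ outside the block containing $p,q$, and $z\in N(q)$ outside the block containing $x,y$. Define $x',y',q',s',t',z'$ in the same way, starting from $p'$.

By \eqref{blocks}, the only edges among $p,x,y,q,s,t,z$ are those of the cycle $p,x,q,y$ together with $xs$, $yt$ and $qz$. The same is true of the primed vertices. Also by \eqref{blocks}, there are no edges between $p'$ and $\set{q,s,t}$, between $p$ and $\set{q',s',t'}$, or between $\set{x,y}$ and $\set{x',y'}$.

Since there is no induced hexagon, a walk $p_0,\dots,p_5$ with $p_0\not\sim p_3$, $p_1\not\sim p_4$ and $p_2\not\sim p_5$ must have $p_0\not\sim p_5$. Apply this to the walks such as $s,x,p,p',y',q'$ and $z,q,x,p,p',x'$, which pass through the edge $pp'$. We find that there are no edges between $\set{q,s,t}$ and $\set{q',s',t'}$, between $z$ and $\set{x',y'}$, or between $z'$ and $\set{x,y}$.

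Therefore the rows $p,x',y',q,s,t,z'$ and the columns $p',x,y,q',s',t',z$ give the matrix
\[
A=\begin{pmatrix}
1&1&1&0&0&0&0\\
1&0&0&1&1&0&0\\
1&0&0&1&0&1&0\\
0&1&1&0&0&0&1\\
0&1&0&0&0&0&0\\
0&0&1&0&0&0&0\\
0&0&0&1&0&0&\varepsilon
\end{pmatrix},\qquad\varepsilon\in\set{0,1}\,.
\]
Use the weights $10,6,6,5,2,2,2$, of total $33$, on both sides. The symmetric matrix $A_w$ commutes with the permutation $(2\,3)(5\,6)$ of the coordinates. On the odd vectors its eigenvalues are $\pm\sqrt{12}$, and on the even vectors it acts as
\[
B=\begin{pmatrix}
10&\sqrt{120}&0&0&0\\
\sqrt{120}&0&\sqrt{60}&\sqrt{12}&0\\
0&\sqrt{60}&0&0&\sqrt{10}\\
0&\sqrt{12}&0&0&0\\
0&0&\sqrt{10}&0&2\varepsilon
\end{pmatrix}.
\]
The polynomials $P_\varepsilon(\lambda)=\det(\lambda I+B)$ are
\begin{align*}
P_0(\lambda)&=\lambda^5+10\lambda^4-202\lambda^3-820\lambda^2+1320\lambda+1200\,,\\
P_1(\lambda)&=\lambda^5+12\lambda^4-182\lambda^3-1204\lambda^2-120\lambda+1200\,.
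\end{align*}
We have $P_0(1.7)>0>P_0(11.9)$ and $P_1(0.8)>0>P_1(11.8)$. So $P_\varepsilon$ has two positive roots whose sum exceeds $13.6-\varepsilon$. As $\sqrt{12}>3.4$, the negative eigenvalues of $A_w$ have absolute values summing to more than $17-\varepsilon$. The trace of $A_w$ is $10+2\varepsilon$, and hence
\[
\norm{A_w}_1>10+2\varepsilon+2(17-\varepsilon)=44\,.
\]
So $\schur A>\frac{44}{33}=\frac43$, a contradiction.
\end{proof}

\begin{lemma}\label{degree}
If $\Gcal(S)$ has no induced hexagon, then its rows have degree at most $2$ or its columns have degree at most $2$.
\end{lemma}
\begin{proof}
Suppose that all degrees are at least $3$. There is no $4$-cycle, by Lemma \ref{square}. Any $6$-cycle would therefore be induced, so there is no $6$-cycle either.

Suppose that there is an $8$-cycle. For each of its vertices, choose a neighbour off the cycle. As there are no shorter cycles, these sixteen vertices are distinct and span no further edges. Give weight $4$ to the vertices of the cycle and weight $1$ to the others, so that $W=W'=20$. With $P$ the $4\times4$ cyclic shift, the weighted matrix is
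\[
A_w=\begin{pmatrix}4(I+P)&2I\\2I&0\end{pmatrix}.
\]
Diagonalising $P$ splits it into $2\times2$ blocks, and we obtain
\[
\norm{A_w}_1=\sum_{\zeta^4=1}4\sqrt{\abs{1+\zeta}^2+1}=4(\sqrt5+2\sqrt3+1)>26.8>20\cdot\tfrac43\,.
\]
This contradicts (S3).

Thus every cycle has length at least $10$, and each ball of radius $4$ is an induced tree. Such a ball contains a tree as in Lemma \ref{tree} with $(n_k)=(1,3,6,12,12)$. Take $(\omega_k)=(27,5,10,1,1)$. The two total weights are $99$ and $27$, and $(b_k)=(405,100,20,1)$. By \eqref{tau},
\begin{align*}
\norm{A_w}_1&=\tau(405,100,20,1)+2\tau(100,20,1)+3\tau(20,1)+6\tau(1)\\
&>26.6+23.7+13.7+6=70>\tfrac43\sqrt{99\cdot27}\,.
\end{align*}
This again contradicts (S3).
\end{proof}

We are ready for the main theorem.

\begin{theorem}\label{main}
Suppose that $\Gamma$ is a locally compact group and that $0\ne\chi_S\in M_{cb}\Fa(\Gamma)$. If $\norm{\chi_S}_{cb}\le\frac43$, then exactly one of the following holds:
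\begin{enumerate}
\item $S=aH\cup bH$ or $S=Ha\cup Hb$, for an open subgroup $H$ and some $a,b\in\Gamma$ {\rm(}possibly equal{\rm)};
\item $S$ is hexagonal.
\end{enumerate}
Every hexagonal set has $\norm{\chi_S}_{cb}=\frac43$. In particular, {\rm(i)} holds whenever $\norm{\chi_S}_{cb}<\frac43$, and this bound is sharp.
\end{theorem}
\begin{proof}
The components of $\Gcal(S)$ are isomorphic to one another. By Lemmas \ref{hexagon} and \ref{degree}, either the vertices on one side have degree at most $2$, or the components are prisms. Note that, if the open set $S$ is a finite union of cosets of a closed subgroup, then that subgroup is open. So the first alternative gives (i), with $H=R$ or $H=L$.

In the second alternative, $L$ and $R$ are both open. Let $\Lambda$ be the stabiliser of the component containing the row $L$. It contains $L$, so it is open, and it acts continuously on this component and transitively on its rows. Label the component as a prism with $r_0=L$, and write $c_0=tR$. The edges $r_ic_i$ are the only ones lying on two $4$-cycles. Hence each $g\in\Lambda$ permutes the indices of the rows and of the columns in the same way, by a map $i\mapsto\pm i+k$. For $g\in\Gamma$, we have $gt\in S$ if and only if $r_0\sim gc_0$, that is, if and only if $g\in\Lambda$ and $g\cdot0\in\set{-1,0,1}$. So $S$ is hexagonal.

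Conversely, if $S$ is hexagonal, then $(\chi_S(s^{-1}t))$ is a direct sum of copies of the prism with repeated rows and columns. So $\norm{\chi_S}_{cb}=\frac43$, and all degrees in $\Gcal(S)$ equal $3$. The latter excludes (i), which would give $H\subseteq R$ or $H\subseteq L$, and hence a degree at most $2$.
\end{proof}

When $\Gamma$ is abelian, the hexagonal sets are the translates of the sets $\pi^{-1}\set{-1,0,1}$, where $\pi$ is a continuous homomorphism from an open subgroup onto $\integers_6$. Having the endpoint lets us go slightly past it.

\begin{corollary}\label{gap}
There is an absolute constant $c>\frac43$ such that {\rm(i)} or {\rm(ii)} of Theorem \ref{main} holds whenever $0<\norm{\chi_S}_{cb}<c$. In particular, no idempotent measure on a locally compact abelian group has its norm in $(\frac43,c)$.
\end{corollary}
\begin{proof}
Otherwise there are counterexamples $S_n\subseteq\Gamma_n$ with norms less than $\frac43+\frac1n$. Let $S\subseteq\Gamma$ be their ultraproduct along a free ultrafilter, with $\Gamma$ discrete. Each finite submatrix of $(\chi_S(s^{-1}t))$ occurs for infinitely many $S_n$, so $\norm{\chi_S}_{cb}\le\frac43$. Hence one side of $\Gcal(S)$ has degree at most $2$, or its components are prisms. This is a first-order property of the pair $(\Gamma,S)$, so by \L o\'s's theorem it holds for some $S_n$. The proof of Theorem \ref{main} then shows that $S_n$ satisfies (i) or (ii), a contradiction. The last assertion follows from \eqref{list}.
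\end{proof}

We have not found the best $c$. The first assertion fails for $c>\frac{1+\sqrt3}{2}$. To see this, let $\Gamma$ be the symmetry group of the cube, and let $S$ consist of the symmetries that move a given vertex into a given face. Then $\Gcal(S)$ is the vertex--face incidence graph. It has degrees $3$ and $4$ and nonzero singular values $\sqrt{12},2,2,2$, so its norm is $\frac{1+\sqrt3}2$ by (S4).

\section{Idempotents of $M_{cb}\Fa(\Gamma)$ with norm at most $\frac{13}{10}$}

\noindent We turn to the norms of the sets in Theorem \ref{main} (i). Let $S$ be such a set, and suppose that it is not a coset. Then all degrees in $\Gcal(S)$ are at least $2$, and those on one side equal $2$. Regard the vertices on that side as edges joining the vertices on the other side. This produces a simple graph, and we write $X(S)$ for any one of its mutually isomorphic components. For example, if $S=aH\cup bH$, then $X(S)$ is a component of the graph on $\Gamma/H$ with the edges $\set{gaH,gbH}$, $g\in\Gamma$.

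The graph $X=X(S)$ is connected, vertex-transitive and edge-transitive, of degree $d\ge2$. Moreover,
\[
\norm{\chi_S}_{cb}=\nu(X)\,,
\]
where $\nu(X)$ is the Schur norm of the edge--vertex incidence matrix of $X$. Every graph $X$ with these properties arises in this way: take $\Gamma=\operatorname{Aut}X$ with the discrete topology, and let $S$ consist of the automorphisms that move a given vertex to an end of a given edge.

If $d=2$, then $X$ is a cycle $C_q$, or the two-way infinite path $C_\infty$. It also arises from $\set{0,1}\subseteq\integers_q$, so $\nu(C_q)=\nu_q$.

Suppose that $X$ is finite, with $n$ vertices and adjacency eigenvalues $\lambda_1,\dots,\lambda_n$. The incidence matrix has $nd/2$ rows, and its nonzero singular values are the nonzero numbers among the $\sqrt{d+\lambda_i}$. So (S4) gives
\begin{equation}\label{formula}
\nu(X)=\frac1n\sum_{i=1}^n\sqrt{2+2\lambda_i/d}\,.
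\end{equation}
The graph $K_{m,m}$ has eigenvalues $\pm m$ and $0$, the latter $2m-2$ times. The cube $Q_3$ has eigenvalues $\pm3$ once each and $\pm1$ three times each. Hence
\begin{equation}\label{values}
\nu(K_{m,m})=\frac{1+(m-1)\sqrt2}{m}\,,\qquad\nu(Q_3)=\frac{1+\sqrt3+\sqrt6}{4}=1.2953\ldots\,.
\end{equation}
In particular, $\nu(K_{3,3})=1.2761\ldots$. The corresponding set $S$ has degrees $2$ and $3$ in $\Gcal(S)$, so neither ``left'' nor ``right'' can be dropped from Theorem \ref{main} (i).

\begin{lemma}\label{graphs}
Let $X$ be a connected, vertex-transitive and edge-transitive graph, finite or infinite, of degree $d\ge3$. If $\nu(X)\le\frac{13}{10}$, then $X$ is $K_{3,3}$ or $Q_3$.
\end{lemma}
\begin{proof}
There is no triangle in $X$, as $\nu(C_3)=\frac43$. The vertices and edges of any subtree of $X$ give a submatrix of the incidence matrix, namely the matrix of the subdivision of that subtree. We shall apply Lemma \ref{tree} to such subdivisions, with an edge of $X$ as the root.

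Suppose that $d\ge4$. An edge, together with three more edges at each of its ends, gives $(n_k)=(1,2,6,6)$. Take $(\omega_k)=(7,7,3,1)$. The total weights are $25$ and $20$, and
\[
\norm{A_w}_1=\tau(98,63,3)+\tau(63,3)+4\tau(3)>14.08+8.12+6.92>\tfrac{13}{10}\sqrt{500}\,.
\]
This contradicts (S3), so $d=3$.

Suppose that $X$ has no cycle of length less than $6$. Then the vertices within distance $2$ of the ends of an edge are joined by a subtree whose subdivision has $(n_k)=(1,2,4,4,8,8)$. Take $(\omega_k)=(6,16,4,8,1,1)$. The total weights are $30$ and $72$, and
\[
\norm{A_w}_1=\tau(192,128,32,16,1)+\tau(128,32,16,1)+2\tau(32,16,1)+4\tau(1)\,.
\]
The first term is a sum $s$ of three singular values, whose squares have the elementary symmetric functions $369$, $11616$ and $6144$. If $r$ is the sum of the pairwise products of these singular values, then
\[
s^2=369+2r\quad\text{and}\quad r^2=11616+2s\sqrt{6144}\,.
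\]
These give in turn $s>19$, $r>120$ and $s>24.6$. Using \eqref{tau} for the other terms, we obtain
\[
\norm{A_w}_1>24.6+16.4+15.5+4>\tfrac{13}{10}\sqrt{2160}\,,
\]
a contradiction.

Suppose that the shortest cycle has length $5$. The third edges at the vertices of such a cycle end in five distinct vertices off the cycle. Give weight $4$ to the edges of the cycle, weight $9$ to its vertices, and weight $1$ to the five further edges and vertices. The total weights are $25$ and $50$. With $P$ the $5\times5$ cyclic shift,
\[
A_w=\begin{pmatrix}6(I+P)&0\\3I&I\end{pmatrix},
\]
and so
\[
\norm{A_w}_1=\sum_{\zeta^5=1}\sqrt{(6\abs{1+\zeta}+1)^2+9}>13.3+2(11.1)+2(5.5)>\tfrac{13}{10}\sqrt{1250}\,.
\]
This is again a contradiction.

So $X$ has a $4$-cycle, and a standard argument finishes the proof. Every edge lies on the same number $k\geq1$ of $4$-cycles. The three edges at a vertex form three pairs, and each edge belongs to two of them. It follows that every path of length two lies on exactly $k/2$ of the $4$-cycles, and that $k/2\in\set{1,2}$.

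If $k/2=2$, then the three neighbours of a vertex have the same neighbourhood, and $X=K_{3,3}$. If $k/2=1$, then any two vertices at distance two have exactly two common neighbours. Fix a vertex $v$. Each pair of neighbours of $v$ has one further common neighbour, and the three vertices so obtained are distinct. Any two of these three have exactly one common neighbour in $N(v)$, so they share their third neighbour. Thus $X=Q_3$.
\end{proof}

This leads to the classification.

\begin{theorem}\label{second}
Suppose that $\Gamma$ is a locally compact group and that $0\ne\chi_S\in M_{cb}\Fa(\Gamma)$. Then $\norm{\chi_S}_{cb}\le\frac{13}{10}$ if and only if either $S$ is an open coset, or $S$ is the union of two left or two right cosets of an open subgroup and one of the following holds:
\begin{enumerate}
\item $X(S)=C_q$ with $4\le q\le\infty$, in which case $\norm{\chi_S}_{cb}=\nu_q$;
\item $X(S)=K_{3,3}$, in which case $\norm{\chi_S}_{cb}=\frac{1+2\sqrt2}{3}$;
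\item $X(S)=Q_3$, in which case $\norm{\chi_S}_{cb}=\frac{1+\sqrt3+\sqrt6}{4}$.
\end{enumerate}
All these cases occur. In each of them, $\chi_S\in\FSa(\Gamma)$ and $\norm{\chi_S}=\norm{\chi_S}_{cb}$.
\end{theorem}
\begin{proof}
Open cosets have norm $1$ in both algebras. Apart from its last sentence, the theorem now follows from Theorem \ref{main}, Lemma \ref{graphs}, \eqref{list}, \eqref{values} and the construction at the start of this section.

For the last sentence, note that both degrees in $\Gcal(S)$ are finite, so that $L$ and $R$ are open. Let $\Lambda$ be the stabiliser of the component containing the row $L$, and let $K$ be the kernel of its action on that component. Then $K$ is open, being the intersection of finitely many vertex stabilisers. The group $\Lambda/K$ is finite or lies in the infinite dihedral group, so it is amenable. As in the proof of Theorem \ref{main}, a translate of $\chi_S$ vanishes off $\Lambda$, and on $\Lambda$ it is the lift of a function $\psi$ on $\Lambda/K$. Lifting, and extending by zero from an open subgroup, do not increase the Fourier--Stieltjes norm. Hence
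\[
\norm{\chi_S}\le\norm{\psi}=\norm{\psi}_{cb}\le\norm{\chi_S}_{cb}\le\norm{\chi_S}\,.\qedhere
\]
\end{proof}

The values in (ii) and (iii) lie in $(\nu_{15},\nu_{13})$ and $(\nu_5,\nu_3)$ respectively, so they are not in the list \eqref{list}. That list is therefore complete for all locally compact groups on the interval $\big(1,\frac{1+2\sqrt2}{3}\big)$, and on no longer interval starting at $1$.

More values appear above $\frac{13}{10}$. By \eqref{values}, both $\nu(K_{4,4})$ and $\nu(K_{5,5})$ lie in $(\frac{13}{10},\frac43)$, while $\nu(K_{6,6})>\frac43$. Theorem \ref{main} reduces the determination of all norms below $\frac43$ to the problem of listing the vertex-transitive and edge-transitive graphs with $\nu(X)<\frac43$. We leave this problem open.

\end{document}
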